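\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{conj}[theorem]{Conjecture}
\newtheorem{qn}[theorem]{Question}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\GL}{GL}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\renewcommand{\labelenumi}{(\alph{enumi})}

\begin{document}
\title{Products of derangements in transitive groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Larsen, Shalev and Tiep showed that every element of a large simple transitive
group is a product of two derangements. We prove a theorem of this kind for all
finite transitive groups: every element which does not fix exactly one point is
a product of an absolutely bounded number of derangements.

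The remaining elements of the subgroup generated by the derangements may need
arbitrarily many factors, and we determine how many, up to a constant factor.
In degree at most $n$, the largest number needed has order
$\sqrt{\log n/\log\log n}$ for transitive groups and
$\sqrt{\log n}/\log\log n$ for primitive groups. These are the largest
diameters of components of derangement graphs.
\end{abstract}

\section{Introduction}

Let $G$ be a finite transitive permutation group of degree $n>1$. By a theorem
of Jordan, some element of $G$ is a derangement, that is, it moves every point.
Zantema~\cite{zantema} showed that the subgroup $D(G)$ generated by the
derangements is transitive, and that each element outside it has a unique fixed
point. Bailey, Cameron, Giudici and Royle~\cite{bcgr} studied the index of
$D(G)$ and the quotient $G/D(G)$. The bound that they conjectured for the index
was proved by Garzoni~\cite{garzoni} in large degree and by Gao and
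Yang~\cite{gy} in general; for the quotient, see also~\cite{bcgs}.

Our subject is the number of derangements needed to express an element. For
$g\in D(G)$, let the \emph{length} $\ell(g)$ be the least number of derangements
with product $g$, and let the \emph{width} $w(G)$ be the greatest length of an
element of $D(G)$. The Cayley graph of $G$ with respect to its derangements is
known as the derangement graph, and each of its components has diameter $w(G)$.

Larsen, Shalev and Tiep~\cite{lst} proved that, if $G$ is simple and
sufficiently large, then each of its elements is a product of two derangements.
They conjectured that the condition on the order can be dropped. Burness and
Fusari~\cite{bf} proved further cases, and showed that the conjecture implies
the same statement for the socle of any primitive group of degree at least $3$.
The final question of \cite{bcgr} asks for which transitive groups two
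derangements fail to suffice. Our first theorem locates the possible
obstruction to a bounded number.

\begin{theorem}\label{t:bounded}
There is an absolute constant $c$ such that, in any finite transitive
permutation group of degree $n>1$, every element which does not fix exactly one
point is a product of at most $c$ derangements. We can take $c=3$ unless the
group has a composition factor in a certain finite list of non-abelian simple
groups.
\end{theorem}

The list consists of the counterexamples, if any, to the conjecture of Larsen,
Shalev and Tiep. For soluble groups, and for primitive groups which are not
almost simple, we can take $c=2$ (Proposition~\ref{p:two}).

Elements of $D(G)$ with a unique fixed point behave quite differently. The
width is unbounded, even for primitive groups, and we find its rate of growth.
All implied constants in this paper are absolute, and in estimates involving $n$
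we assume that $n$ is large.

\begin{theorem}\label{t:width}
Let $G$ be a transitive permutation group of degree $n$.
\begin{enumerate}\itemsep0pt
\item We have $w(G)=O\bigl(\sqrt{\log n/\log\log n}\,\bigr)$.
\item If $G$ is primitive, then $w(G)=O\bigl(\sqrt{\log n}/\log\log n\bigr)$.
\item If $G$ is primitive and not affine, then $w(G)=O((\log\log n)^2)$.
\end{enumerate}
For every large $n$, the bounds in (a) and (b) are attained, up to a constant
factor, by groups of degree at most $n$.
\end{theorem}

The proof rests on a structure theorem, which shows that a large width is always
caused by a cyclic quotient of $D(G)$.

\begin{theorem}\label{t:structure}
A transitive group $G$ of degree $n$ has a transitive normal subgroup
$G^*\le D(G)$ such that
\begin{enumerate}\itemsep0pt
\item every element of $G^*$ has length at most $(\log\log n)^{O(1)}$;
\item $D(G)/G^*$ is cyclic;
\item $G/G^*$, and hence $G/D(G)$, has a cyclic subgroup of index at most
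$\exp(O((\log\log n)^3))$.
\end{enumerate}
\end{theorem}

Theorem~\ref{t:bounded} is deduced from the result of \cite{lst} by a short
argument in Section~\ref{s:basic}. The main work is in Sections~\ref{s:products}
and~\ref{s:linear}, which deal with products of subgroups and with linear
groups. The upper bounds follow in Section~\ref{s:upper} and the examples in
Section~\ref{s:examples}. We use the Classification of Finite Simple Groups
throughout.

\section{Proofs of the basic results}\label{s:basic}

Let $G$ be transitive on $\Omega$. We use two elementary facts repeatedly.

\paragraph{Averaging} If $N$ is a transitive subgroup, then the elements of any
coset $Ng$ fix one point on average \cite[Lemma~2.1]{bcgr}. So, if $g$ does not
fix exactly one point, then $Ng$ contains both a derangement and an element with
at least two fixed points.

\paragraph{Lifting} Suppose that a group $Y$ acts on $\Omega$ and preserves a
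partition $\Sigma$, and that $g\in Y$ induces a product of $k\ge1$ derangements
of $Y^\Sigma$. Then $g$ is a product of $k$ derangements of $\Omega$: choose
preimages of the first $k-1$ factors freely, and solve for the last. The
identity of a non-trivial transitive group can be written as $dd^{-1}$, so the
requirement $k\ge1$ causes no difficulty.

\medskip

A non-abelian simple transitive group is generated by its derangements. So, by
\cite[Theorem~B]{lst}, there is a constant $c_0\ge2$ such that every such group
has width at most $c_0$, and all but finitely many have width at most $2$.
The next result may be compared with the statement about socles in~\cite{bf}.

\begin{prop}\label{p:normal}
There is a transitive normal subgroup $N$ of $G$ all of whose elements have
length at most $c_0$.
\end{prop}

\begin{proof}
Let $K$ be maximal among the intransitive normal subgroups of $G$, and let
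$\Sigma$ be its set of orbits. Then $K$ is the kernel of the action on $\Sigma$.
Let $N/K$ be a minimal normal subgroup of $G/K$; by the choice of $K$, the group
$N$ is transitive. If $N/K$ is abelian then it is regular on $\Sigma$, and the
result follows by lifting.

Otherwise $N/K\cong T^k$ with $T$ non-abelian simple. The group induced by $N$
on a system of maximal blocks in $\Sigma$ is primitive, and so is isomorphic to
$T$ or $T^2$. In the first case we lift from $T$. In the second, the action is
that of $T^2$ on $T$ by left and right multiplication, in which $(a,b)$ is a
derangement precisely when $a$ and $b$ are not conjugate. Given $(u,v)$, choose
$a\ne1$ with $a^{-1}u$ not conjugate to $v$. Then $(u,v)=(a,1)(a^{-1}u,v)$ is a
product of two derangements, and we lift again.
\end{proof}

\paragraph{Proof of Theorem~\ref{t:bounded}}
Take $N$ as in the proposition. If $g$ does not fix exactly one point, then $Ng$
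contains a derangement, so $\ell(g)\le c_0+1$. The only simple group involved
was a composition factor of $G$, and this gives the last assertion. \qed

\begin{prop}\label{p:two}
An element $g\in G$ with at least two fixed points is a product of two
derangements in each of the following cases:
\begin{enumerate}\itemsep0pt
\item $G$ has a regular subgroup;
\item $G$ is $2$-transitive;
\item $G$ is soluble;
\item $G$ is primitive and not almost simple.
\end{enumerate}
\end{prop}

\begin{proof}
We need a derangement $x$ such that $xg$ is a derangement.

(a) By averaging, $xg$ is a derangement for some $x$ in the regular subgroup,
and $x\ne1$.

(b) A random derangement $x$ maps a point to each other point with probability
$1/(n-1)$. So $xg$ fixes at most $(n-2)/(n-1)<1$ points on average.

(c) Take $K$ and $N$ as above, so that $N\setminus K$ consists of derangements.
If $g\in N$ then $g\in K$, and any $x\in N\setminus K$ will do. Otherwise $g$
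does not centralise the regular abelian group $N/K$. Choose a derangement
$d\in Ng$. Replacing it by an $N$-conjugate, we may assume that $d\notin Kg$,
and we take $x=dg^{-1}$.

(d) By the O'Nan--Scott Theorem, either (a) applies, or $G$ has socle
$N=T^k$ with $k\ge2$, acting coordinatewise on a Cartesian power preserved
by~$G$. Choose $x\in N$ with $d=xg$ a derangement. It is enough to arrange that
one coordinate of $x$ is a derangement. Suppose that $g$ moves some factor
$T_i$. For $y\in T_i$ we have $d^y=y^{-1}x(gyg^{-1})\cdot g$, so conjugation
allows us to prescribe the $i$th coordinate of $x$. If $g$ normalises every
factor, then $d$ is a derangement in some coordinate, and we can alter $x$
freely in another.
\end{proof}

\section{Products of subgroups}\label{s:products}

Call a non-empty subset $S$ of a finite group $A$ \emph{admissible} if it is
closed under conjugation and under taking powers. We write $S^k$ for the set of
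products of $k$ elements of $S$; note that $1\in S$.

The first lemma uses the Fourier method of Diaconis and Shahshahani~\cite{ds}.
Related results on products of conjugate subgroups appear in~\cite{glms}.

\begin{lemma}\label{l:mix}
Let $S$ be admissible in $A$, let $L$ be a subgroup contained in $S^a$, where
$a\ge1$, and let $U=\langle L,s_1,\ldots,s_r\rangle$ with $s_i\in S$. Then
$U\subseteq S^k$ for some $k=O((a+r)\log(2|U:L|))$.
\end{lemma}

\begin{proof}
Put $L_0=L$ and $L_i=\langle s_i\rangle$ for $i\ge1$. Regard probability
distributions on $U$ as elements of $\mathbb{C}U$. Let $\mu_i$ be uniform on
$L_i$, let $\nu_i$ be the average of its $U$-conjugates, and let $\mu$ be
uniform on $U$.

On an irreducible module $V$, the central element $\nu_i$ acts as the scalar
$\theta_i=\dim C_V(L_i)/\dim V$. If $V$ is non-trivial, then the spaces
$C_V(L_i)$ have zero intersection. So $\sum(1-\theta_i)\ge1$, and
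$\prod\theta_i\le\exp(-1)<1/2$. With $\nu=\nu_0\cdots\nu_r$, it follows that
\[\|\mu_0\nu^j-\mu\|_2^2\le4^{-j}\|\mu_0\|_2^2=4^{-j}/|L|.\]
If $\mu_0\nu^j$ vanishes on at least half of $U$, the left side is at least
$1/(2|U|)$. So, once $4^j>2|U:L|$, the support $Y$ of $\mu_0\nu^j$ contains more
than half of $U$, and $U=Y^2$. Finally, $Y\subseteq S^{a+j(a+r)}$.
\end{proof}

We shall need to apply this when $L$ has small index only after a large cyclic
section is ignored. To do so we use Cameron's theorem
\cite[Theorem~6.1]{cameron}: a primitive group of degree $k$ either has order at
most $k^{O(\log k)}$, or lies between $(A_b)^j$ and $S_b\wr S_j$ with $b\ge5$
and $j\le\log_2k$. In particular, a simple group with a proper subgroup of index
$k$ is alternating or has order at most $k^{O(\log k)}$.

\begin{lemma}\label{l:section}
Let $Y$ be a point stabiliser in a transitive group $X$ of degree $m$. Then any
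cyclic quotient of a normal subgroup of $Y$ has order at most
$\exp(O(\log^3 2m))$.
\end{lemma}

\begin{proof}
Any prime power dividing the order of an element of $X$ is at most $m$. So it
suffices to prove that $\pi(Y)=O(\log^2m)$, where $\pi$ counts the distinct
orders of abelian composition factors.

Cameron's theorem gives $\pi=O(\log^2k)$ for primitive groups of degree $k$.
Each composition factor of an imprimitive group occurs in the group induced on
the set of blocks or in the group induced on one block by its stabiliser. By
induction, $\pi(X)=O(\log^2m)$.

Intersect $Y$ with a composition series of $X$. The factors obtained are
subgroups $Y_i$ of the composition factors $X_i$, with indices $k_i$ whose
product is $m$. The abelian $X_i$ contribute at most $\pi(X)$ primes, and the
non-abelian $X_i$ with $k_i=1$ contribute none. In the other cases we claim that
$\pi(Y_i)=O(\log^2k_i)$. This is clear unless $X_i=A_b$ with $b$ greater than a
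large constant multiple of $\log k_i$. In that case
\cite[Theorem~5.2A]{dm} shows that $Y_i$ lies between the pointwise and setwise
stabilisers of a set of $s\le\log_2k_i$ points. So $Y_i$ has the simple normal
subgroup $A_{b-s}$, with index at most $s!$. The claim follows, and summing over
$i$ finishes the proof.
\end{proof}

\begin{prop}\label{p:cyclic}
Let $S$ be admissible in $A$, and put $R=\langle S\rangle$. Suppose that
$L\unlhd M\le A$, that $M/L$ is cyclic, and that $L\subseteq S^a$ with $a\ge1$.
Put $m=|A:M|$. Then there is $K\unlhd A$ with $L\le K\le R$, such that $R/K$ is
cyclic and $K\subseteq S^k$ for some $k=O(a\log^{10}2m)$.
\end{prop}

\begin{proof}
At the cost of $a$ extra factors, we may factor out the core of $L$ in $A$. Let
$D$ be the core of $M$. Then $D'\le L$, so $D$ is abelian; also $D/(L\cap D)$ is
cyclic. Apply Lemma~\ref{l:section} to $A/D$. It gives a number
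$B=\exp(O(\log^3 2m))$ bounding both $|M:LD|$ and the orders of the cyclic
quotients of $L/(L\cap D)$. In particular, $|A:LD|\le mB$.

\emph{Step 1: a normal subgroup of $R$ with cyclic quotient.}
Choose $s_1,\ldots,s_r\in S$ of prime power order, with $r\le\log_2(mB)$, so
that $U=\langle L,s_1,\ldots,s_r\rangle$ satisfies $UD=RD$. Since $D$ is abelian
and normal, the set $[D,s_i]=\{[d,s_i]:d\in D\}$ is a subgroup, and it lies in
$S^2$. Put
\[Z=(L\cap D)\prod_{i=1}^r[D,s_i]\,\bigl(\langle s_i\rangle\cap D\bigr).\]
Then $Z\le D$ and $Z\subseteq S^{a+3r}$. Since $[D,L]\le L\cap D$, each
generator of $U$ normalises $Z$ and centralises $D/Z$. Hence $P=UZ$ is a
subgroup normalised by $D$. Now $R=U(R\cap D)$ and $L\cap D\le P$, so
$P\unlhd R$ and $R/P$ is cyclic.

\emph{Step 2: the elements of $P$ are short products.}
Use bars for images in $P/Z$, and put $C=(P\cap D)/Z$. This is a central cyclic
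subgroup meeting $\bar L\cong L/(L\cap D)$ trivially, and $\bar L\times C$ has
index $u\le mB$ in $\bar P$. The projection $\bar L\times C\to C$ gives a
transfer homomorphism $\tau:\bar P\to C$, with $\tau(x)=x^u$ for $x\in C$. We
have $|\tau(\bar L)|\le B$. The order of $\bar s_i$ is the order of $s_i$ modulo
$D$, which is a prime power and so is at most $m$. Therefore
$|C|\le u|\tau(\bar P)|\le uBm^r$, and
\[|P:LZ|\le u^2Bm^r=\exp(O(\log^4 2m)).\]
Lemma~\ref{l:mix}, with $LZ$ in place of $L$, shows that each element of $P$ is
a product of $O(a\log^7 2m)$ elements of $S$.

\emph{Step 3: normality in $A$.}
Write $A=\langle LD,x_1,\ldots,x_v\rangle$ with $v\le\log_2(mB)$, and put
$K=PP^{x_1}\cdots P^{x_v}$. The subgroups $K$ and $K^{x_j}$ have the same order
and both contain $P^{x_j}$. As $R/P^{x_j}$ is cyclic, they are equal. Similarly
$LD$, which normalises $P$, normalises $K$. So $K$ has all the required
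properties.
\end{proof}

\section{Linear groups}\label{s:linear}

In an affine group, the linear parts of derangements are exactly the linear maps
with eigenvalue $1$ (see \cite[Section~3]{bcgr}). These form an admissible set.

We use the following facts about a non-abelian simple group $T$.
\begin{itemize}\itemsep0pt
\item $|\Out(T)|=O(\log|T|)$ \cite[Section~5.1]{kl}.
\item Suppose that $|T|$ is large and that $T$ has a non-trivial projective
representation of degree $e$ in characteristic $p$. If $T=A_b$ then $b\le e+2$.
If $T$ is of Lie type in characteristic $p$, then its rank (by which we mean the
rank of the algebraic group) is less than $e$. Otherwise
$|T|\le e^{O(\log e)}$. See \cite[Sections~5.3 and~5.4]{kl}.
\item If $Y$ is a normal subset of $T$ with $|Y|\ge|T|^{1/3}$, then $T=Y^k$ for
some $k=O(1)$ \cite{ls}.
\item Each element of a quasisimple group is a product of two
commutators~\cite{lost}.
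\end{itemize}

\subsection{Eigenvalues in groups of Lie type}

\begin{lemma}\label{l:lie}
Let $Y$ be a quasisimple simply connected group of Lie type of rank $\rho$ over
a field of order $q_0$ and characteristic $p$. Let $U$ be a non-trivial
irreducible $\overline{\mathbb{F}}_pY$-module, and let $i\ge1$. There is a set
of $O(1)$ eigenvalues of elements of $Y$ on $U$ with the following property. If
$r>2\rho+2$ is a prime modulo which $q_0$ has order $i$, then the order of each
$r$-element of $Y$ divides the order of one of these eigenvalues.
\end{lemma}

\begin{proof}
By Steinberg's theorem, $U$ extends to the algebraic group. Let $\alpha$ be a
root with respect to any maximal torus. The root subgroup acts non-trivially,
say as $t\mapsto\sum t^kX_k$, where $X_k$ adds $k\alpha$ to weights. For the
least $k>0$ with $X_k\ne0$, the map $t\mapsto t^k$ is additive, so $k$ is a
power of $p$. Thus, for $y$ in the torus, some $p$-power power of $\alpha(y)$ is
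a ratio of two eigenvalues of $y$ on $U$. Each prime power dividing the order of
$\alpha(y)$ then divides the order of one of the two. So it is enough to find
$O(1)$ root values $\alpha(y)$, with $y\in Y$ semisimple, having the stated
property.

Suppose that $\rho\le8$. For each of the boundedly many classes of maximal tori
of $Y$, and each root $\alpha$, take a generator of the image of the torus under
$\alpha$. The common kernel of the roots is the centre, whose order is prime to
$r$. So an $r$-element $y$ has the same order as some $\alpha(y)$, and these
values suffice.

Now let $\rho>8$, so that $Y$ is classical. An eigenvalue of an element of $Y$
on the natural module has degree at most $2\rho+2<r$ over $\mathbb{F}_{q_0}$.
Hence the order of an $r$-element divides $q_0^i-1$. We may assume that one of
the primes $r$ in question divides $|Y|$. A maximal torus of the full isometry
group is a product of cyclic groups of orders $q_0^a\pm1$. So that group has a
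semisimple element $x$ with a natural eigenvalue $\gamma$ whose order is of the
form $q_0^a\pm1$ and divisible by this prime. That order is then divisible by
the $r$-part of $q_0^i-1$ for every one of the primes $r$ in question.

In the symplectic and orthogonal cases, $x^2$ is the image of an element of $Y$,
and the values at $x^2$ of suitable roots $\varepsilon_1\pm\varepsilon_2$ have
product $\gamma^4$. In the linear and unitary cases, put $\eta=1$ and $\eta=-1$
respectively. Whether $r$ divides $q_0-\eta$ depends only on $i$. If it does
not, take $y=x^{q_0-\eta}\in Y$. Its eigenvalues include
$\delta=\gamma^{q_0-\eta}$ and $\delta^{\eta q_0}$, whose ratio is a root value
of suitable order. If it does, take
$y=\mathrm{diag}(\delta,\delta^{-1},1,\ldots,1)$ with $\delta$ of order
$q_0-\eta$; then $\delta$ is a root value.
\end{proof}

\subsection{Irreducible groups}

The analysis through the generalised Fitting subgroup in the next proof is
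standard, and was used for the index problem in \cite{garzoni,gy}.

\begin{prop}\label{p:linear}
Let a finite group $X$ act irreducibly on an $\mathbb{F}_p$-space $V$ with
$|V|\le n$, and let $S$ be the set of elements of $X$ with eigenvalue $1$. Then
we can write $|V|=q^d$, and find subgroups $L\unlhd M\le X$, so that the
following hold, with $m=|X:M|$.
\begin{enumerate}\itemsep0pt
\item $M/L$ is cyclic, $\log m=O((\log\log n)^3)$, and $|X:LX'|$ divides
$m(q-1)$.
\item $L\subseteq S^a$ for some $a=O(\log2d)$.
\item In any cyclic quotient of $X$, the image of $\langle S\rangle$ is
generated by the images of $L$ and of
\[O\bigl(d/\log2d+\min\{d,(\log n)^{1/3}\}\bigr)\]
elements of $S$.
\end{enumerate}
\end{prop}

\begin{proof}
Write $V$ as a direct sum of $k$ subspaces permuted by $X$, with $k$ maximal.
Let $W$ be one of them, $X_1$ its stabiliser, and $H$ the primitive linear group
induced on $W$ by $X_1$. Normal subgroups of $H$ act homogeneously on $W$. Let
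$Z$ be a maximal abelian normal subgroup of $H$. Then $F=\mathbb{F}_p[Z]$ is a
field, so $Z$ is cyclic. Put $e=\dim_FW$ and $B=C_H(Z)\le\GL(e,F)$. The group
$H/B$ acts faithfully on $F$; let $f$ be its order, and $q$ the order of its
fixed field. Then $|V|=q^d$ with $d=kef$.

\emph{The structure of $B$.}
By the maximality of $Z$, each abelian characteristic subgroup of $B$ lies in
$Z$. So the Fitting subgroup $P$ of $B$ has centre $Z$ and class at most $2$.
Representatives of distinct cosets of $Z$ in $P$ afford distinct linear
characters of $P$ under conjugation, and so are linearly independent over $F$.
Hence $|P:Z|\le e^2$, and $P$ has at most $\exp(O(\log^2 2e))$ automorphisms
centralising $Z$.

Let $B$ have $t$ components. By homogeneity, none of them fixes a non-zero
vector. So an irreducible submodule of $W\otimes_F\bar F$ for their product is a
tensor product of $t$ non-trivial modules. Thus $t\le\log_2e$.

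Call a component \emph{large} if its simple quotient is alternating or of Lie
type in characteristic $p$, and has order exceeding a suitable absolute
constant. In particular, large components involve no exceptional Schur
multipliers. Denote them by $E_j$, their simple quotients by $T_j$, and their
product by $E$. By the tensor decomposition, the ranks of those of Lie type sum
to at most $e$. The simple quotient of any other component has order at most
$\exp(O(\log^2 2e))$.

Let $B_0$ consist of the elements of $B$ which normalise each large component,
and centralise $P$ and the other components. Then
\[|B:B_0|\le\exp(O(\log^3 2e)).\]
The generalised Fitting subgroup of $B$ has centraliser $Z$, so $B_0/ZE$ embeds
in $\prod\Out(T_j)$. Let $L$ and $M$ be the preimages in $X_1$ of $E$ and $ZE$.

\emph{Proof of (a).}
Clearly $M/L$ is cyclic. We have $d\le\log_2n$ and $|\Out(T_j)|=O(\log^2n)$,
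which gives the bound for $m=kf|B:ZE|$. Some element of $H$ raises each element
of $Z$ to its $q$th power. So the cyclic group $MX'/LX'$ has order dividing
$q-1$, and the last assertion follows.

\emph{Proof of (b).}
We claim that the elements of $E_j$ with eigenvalue $1$ have at least
$|T_j|^{1/3}$ images in $T_j$. For Lie type, the elements of a Sylow
$p$-subgroup suffice. If $T_j=A_b$, take a subgroup $C_3\times C_3$ which fixes
at most eight points and is semiregular on the rest. It lifts isomorphically to
$E_j$. Being abelian and non-cyclic, the lift has a non-identity element with
eigenvalue $1$, and the corresponding class of $A_b$ is large enough.

So each element of $E_j$ is, modulo the centre, a product of $O(1)$ elements
with eigenvalue $1$. Commutators are unaffected by central factors, so the same
holds in $E_j$ itself. The kernel of $X_1$ on $W$ lies in $S$, and hence
$L\subseteq S^a$ with $a=O(1+t)$.

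\emph{Proof of (c).}
Call a prime \emph{small} if it is at most $2d+2$ or divides $p|B:B_0|$. There
are $O(d/\log2d)$ small primes.

Let $r$ be a prime which is not small. We first show that $r$ does not divide
$|H:ZE|$. If it did, then it would divide the order of the image of $B_0$ in
some $\Out(T_j)$. Here $T_j$ must be of Lie type, and $r$ is too large to divide
the order of the group of outer diagonal or graph automorphisms. So some
$r$-element of $B_0$ would induce a conjugate of a field automorphism of order
$r$. This element normalises, but does not centralise, a Cartan subgroup of
$E_j$, which is an abelian $p'$-group. It therefore permutes non-trivially the
weight spaces of that subgroup on $W\otimes_F\bar F$. There are at most $e<r$ of
these, a contradiction.

Now fix a cyclic quotient of $X$. For each prime $r$, the Sylow $r$-subgroup of
the image of $\langle S\rangle$ is generated by the image of an $r$-element
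$s_r\in S$. We put $s_r$ into our generating set for every small $r$.

If $r$ is not small, then $r>k$, so $s_r$ fixes each summand of $V$. After
conjugation, we may suppose that it has eigenvalue $1$ on $W$. It acts there as
$z^{-1}y$, where $z\in Z$ and $y\in E$ are $r$-elements, and $z$ is an
eigenvalue of $y$. If $z=1$ then $s_r\in L$. Otherwise the order of $z$ divides
the order of an $r$-element of some $E_j$. Since $r>e+2$, this component is of
Lie type, say of rank $\rho_j$ over a field of order $q_j$. The order $i$ of
$q_j$ modulo $r$ is $O(\rho_j)$. It also divides $\log_p|F|$, because $r$
divides $|F|-1$. The first fact shows that the number of pairs $(j,i)$ which
arise is $O(e)$. The second, with the usual bound for the number of divisors of
an integer, shows that it is $O((\log n)^{1/3})$.

For each such pair, consider the $O(1)$ eigenvalues $\zeta$ supplied by
Lemma~\ref{l:lie}. Let $z_\zeta$ generate $\langle\zeta\rangle\cap Z$ inside
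$\bar F^\times$. Then $z_\zeta$ is an eigenvalue of some $y_\zeta\in E_j$. A
preimage of $z_\zeta^{-1}y_\zeta$ in $X_1$ lies in $S$, and we add it to our
generating set. The element $z$ above lies in one of the groups
$\langle z_\zeta\rangle$. So $s_r$ lies in the group generated by $L$ and the
added elements, as required.
\end{proof}

\section{The upper bounds}\label{s:upper}

\subsection{Reduction to a point stabiliser}

Let $A=G_\alpha$, and choose a chain $A=G_0<G_1<\cdots<G_t=G$ in which each
subgroup is maximal in the next. Let $\Omega_i$ be the set of cosets of
$G_{i-1}$ in $G_i$. Then $G_i$ acts primitively on $\Omega_i$, the group $A$
fixes a point of $\Omega_i$, and $\prod|\Omega_i|=n$.

\begin{lemma}\label{l:component}
If $g\in G_i$ does not fix exactly one point of $\Omega_i$, then $\ell(g)\le c$.
\end{lemma}

\begin{proof}
Let $\Sigma_i$ be the set of cosets of $G_i$ in $G$. If $g$ fixes at least two
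points of $\Sigma_i$, apply Theorem~\ref{t:bounded} to that action and lift.
Otherwise the fixed points of $g$ on $\Sigma_{i-1}$ all lie in $\Omega_i$, and
we use $\Sigma_{i-1}$ instead.
\end{proof}

Let $S$ be the set of elements of $A$ which fix at least two points of some
$\Omega_i$, and put $R=\langle S\rangle$. Then $S$ is admissible in $A$, and its
elements have length at most $c$. If $a\in A$ fixes $\beta\ne\alpha$, then
$a\in S$: use the least $i$ for which $\beta$ lies in the $G_i$-orbit of
$\alpha$.

Take $N$ as in Proposition~\ref{p:normal}, so that $G=NA$. A coset of $N$
containing a derangement contains an element with two fixed points. After
conjugation by $N$, this element lies in $S$. Hence
\[D(G)=NR.\]

\subsection{A non-affine constituent}

Suppose that some $X=G_i^{\Omega_i}$ is not affine. Let
$T_1\times\cdots\times T_k$ be a minimal normal subgroup of $X$, with the $T_j$
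simple. Put $C=C_X(T_1)$ and $Y=T_1\times C$. The O'Nan--Scott Theorem gives
$k\le\log_2n$, and Cameron's theorem gives $|\Out(T_1)|=O(\log^2n)$. So
$|X:Y|=O(\log^3n)$.

Let $L$ consist of the elements of $A$ whose images lie in $Y$. We claim that
they have length at most $cc_0$. If $C$ is intransitive, then $Y$ induces the
simple transitive group $T_1$ on the set of $C$-orbits. By lifting, each element
of $L$ is a product of at most $c_0$ elements of $G_i$ without fixed points on
$\Omega_i$, and Lemma~\ref{l:component} applies. If $C$ is transitive, then
$T_1$ is semiregular. Each element of $Y$ centralises a non-identity element of
$T_1$, so each element of $L$ fixes a second point of $\Omega_i$, and the lemma
applies again.

Now add the $A$-conjugates of $L$ to $S$. The resulting admissible set generates
a group $\tilde R$ with $D(G)=N\tilde R$. Since $|A:L|=O(\log^3n)$, this group
is generated by $L$ and $O(\log\log n)$ elements of the set. By
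Lemma~\ref{l:mix}, $w(G)=O((\log\log n)^2)$. Also $|G:D(G)|=O(\log^3n)$. This
proves Theorem~\ref{t:width}(c). It also proves the other upper bounds and
Theorem~\ref{t:structure} in this case, with $G^*=D(G)$.

\subsection{Affine constituents}

From now on each $\Omega_i$ is a vector space on which $A$ acts linearly, and
$S$ is the set of elements having eigenvalue $1$ on at least one of these
spaces.

\paragraph{Proof of Theorem~\ref{t:structure}}
Apply Proposition~\ref{p:linear} to an $A$-composition factor of $\Omega_1$, and
use the resulting $L$ and $M$ in Proposition~\ref{p:cyclic}, with the whole set
$S$. We obtain $K\unlhd A$ such that $R/K$ is cyclic and each element of $K$ is
a product of $(\log\log n)^{O(1)}$ elements of $S$. Since $L\le K$, the image of
$M$ in $A/K$ is cyclic. So $G^*=NK$ has the required properties. \qed

\paragraph{Proof of Theorem~\ref{t:width}(a) and (b)}
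Let $j$ be the least number of elements of $S$ whose images generate the cyclic
group $C=R/K$. As $S$ is closed under powers, $R=KS^j$, and so
\[w(G)\le cj+(\log\log n)^{O(1)}.\]
It remains to bound $j$, and we may assume that $C\ne1$.

Let $V_1,V_2,\ldots$ be the $R$-composition factors of all the spaces
$\Omega_i$; the product of their orders is $n$. Let $S_i$ be the set of elements
of $R$ with eigenvalue $1$ on $V_i$, so that $S=\bigcup S_i$. Apply
Proposition~\ref{p:linear} to $R$ acting on $V_i$, obtaining $q_i$, $d_i$, $m_i$
and $L_i$. Let $C_i$ and $\bar L_i\le C_i$ be the images in $C$ of
$\langle S_i\rangle$ and $L_i$.

Choose a minimal set $I$ with $C=\prod_{i\in I}C_i$, and put $h=|I|$ and
$d=\sum_{i\in I}d_i$. Let $u$ be the least number of elements of $S$ which,
together with the $\bar L_i$ for $i\in I$, generate $C$. By part (c) of the
proposition, $u=O(d)$. Each $\bar L_i$ is cyclic, so part (b) and the concavity
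of the logarithm give
\begin{equation}\label{e:j}
j\le u+O\Bigl(\sum_{i\in I}\log2d_i\Bigr)\le u+O\bigl(h\log(2d/h)\bigr).
\end{equation}
Put $J=\max\{u,h-1\}$. If $J\le(\log n)^{2/5}$, then (\ref{e:j}) proves both
bounds. So suppose that $J>(\log n)^{2/5}$.

If a cyclic group is generated irredundantly by $v$ subgroups, then its order
has at least $v$ distinct prime divisors. Fix $i\in I$, and apply this to
$C/C_i$ and to $C/\prod_{k\in I}\bar L_k$. Both are quotients of $C/\bar L_i$,
whose order therefore has at least $J$ distinct prime divisors. By part (a) of
the proposition, $J!\le m_iq_i$. Since $\log m_i=O((\log\log n)^3)$, we have
$J\log\log n=O(\log q_i)$. But $\sum_{i\in I}d_i\log q_i\le\log n$, so
\begin{equation}\label{e:Jd}
Jd=O(\log n/\log\log n).
\end{equation}
Now $u=O(\sqrt{Jd})$, because $u\le J$ and $u=O(d)$. Also
$h\log(2d/h)=O(\sqrt{hd})=O(\sqrt{Jd})$. So (\ref{e:j}) and (\ref{e:Jd}) prove
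(a).

Suppose that $G$ is primitive. By Clifford's theorem the modules $V_i$ are
conjugate under $A$. Since $K\unlhd A$ and $C$ is cyclic, the subgroups $C_i$
are all equal. So $h=1$ and $J=u>(\log n)^{2/5}$. Part (c) of the proposition
now gives $u=O(d/\log2d)$, and hence $u\log\log n=O(d)$. By (\ref{e:Jd}),
$u^2=O(\log n/(\log\log n)^2)$, and (b) follows from (\ref{e:j}). \qed

\section{Examples}\label{s:examples}

We complete the proof of Theorem~\ref{t:width} by giving groups which meet the
bounds. In each example $P$ is a product of distinct primes, and $q$ is the
least prime congruent to $1$ modulo $P$. By Linnik's theorem~\cite{linnik},
$\log q=O(\log P)$. Let $C$ be the subgroup of order $P$ in
$\mathbb{F}_q^\times$.

\paragraph{Transitive groups}
Let $p_1,\ldots,p_k$ be the first $k$ primes, where $k\ge2$, and let $P$ be
their product. Let $z\in C$ act on $V=\mathbb{F}_q^k$ as
$\mathrm{diag}(z^{p_1},\ldots,z^{p_k})$, and put $G=V\rtimes C$. An element of
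$C$ has eigenvalue $1$ precisely when its order is $1$ or a prime. So $D(G)=G$,
and an element mapping to a generator of $C$ has length at least $k$. The
logarithm of the degree is $O(k^2\log k)$. Taking $k$ to be a small constant
multiple of $\sqrt{\log n/\log\log n}$, we see that (a) is sharp, even for
metabelian groups.

\paragraph{Primitive groups}
Let $P$ be the product of the primes up to $b$, where $b\ge5$. By Chebyshev's
estimates, $\log P$ has order of magnitude $b$. Since $q>b$, the deleted
permutation module $V=\mathbb{F}_q^{b-1}$ for $S_b$ is irreducible. Let $C$ act
on it by scalars. Then $G=V\rtimes(S_b\times C)$ is primitive, and the logarithm
of its degree is $O(b^2)$.

The element $(\sigma,z)$ has eigenvalue $1$ precisely when $z^{-1}$ is an
eigenvalue of $\sigma$. So the image in $C$ of a derangement has order at most
$b$. Cycles of prime length show that these images generate $C$. An element of
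$D(G)$ mapping to a generator of $C$ therefore has length at least
$\log P/\log b$. Taking $b$ to be a small constant multiple of $\sqrt{\log n}$,
we see that (b) is sharp.

\section{Two more problems}

We have not found the best constant in Theorem~\ref{t:bounded}, nor listed the
groups of width greater than $2$. Proposition~\ref{p:two} and the results of
\cite{bf,lst} suggest the following.

\begin{conj}
In any finite transitive permutation group, an element with at least two fixed
points is a product of two derangements.
\end{conj}

Among primitive groups, only the almost simple groups which are not
$2$-transitive remain to be considered. We also have no lower bound to set
against Theorem~\ref{t:width}(c).

\begin{qn}
Is $w(G)$ bounded for primitive groups which are not affine?
\end{qn}

\end{document}
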